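# A Universal Prior for Collaborative Multi-Source Signal Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian detector for an array of $N$ sensors and $L$ snapshots needs a prior on the number of sources, the channel and the noise. This paper determines how much is lost by not knowing that prior. For a bounded dynamic range, we construct one prior whose log-detection ratio is never more than $O(\sqrt{N+L})$ below that of any other isotropic prior, whatever the observation. When $N/L$ converges and $N\gg\sqrt L$, we show that the smallest possible loss is, up to absolute constant factors and an $o(\sqrt L)$ term, $\sqrt L$ times an explicit integral. The integral is positive exactly when the dynamic range exceeds the Baik–Ben Arous–Péché threshold. Above that threshold, the $N$ sample eigenvalues can thus carry of the order of $\sqrt L$ nats about the population eigenvalues, and no more.

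## I. Introduction

A cognitive receiver must decide whether a band is occupied before it knows how many transmitters there are, how strong they are, or what the noise looks like. Couillet and Debbah [1] proposed to turn whatever it does know into a maximum entropy prior, and computed the resulting detection ratio with the Harish-Chandra integral. Each state of knowledge leads to a different detector. They named the choice of an uninformative prior as a major unresolved difficulty of this approach.

Later work gave precise answers when the number of sources is fixed and the noise is white. The error exponents of the generalized likelihood ratio test for one source were obtained in [2]. A source separates from the noise eigenvalues only above the Baik–Ben Arous–Péché (BBP) threshold [3], and the likelihood ratio below that threshold was described in [4]. These results do not say what a receiver loses when the entire spectrum is unknown.

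Information theory gives this question a precise form. An uninformative prior is one that maximizes the information supplied by the data [5], or equivalently minimizes the worst expected loss of log-likelihood [6]. The pointwise version of the loss is Shtarkov's regret [7]. For a regular model with a fixed number $n$ of parameters, the loss is $\frac n2\log L+O(1)$ and Jeffreys' prior is asymptotically optimal [8]. That theory does not apply when $N$ is comparable to $L$, and Jeffreys' prior can behave badly in high dimension [9]. Mourtada [10] characterized the regret in any dimension for Gaussian location families, but averaging over eigenvectors takes us outside that class. The closest precedent is discrete: the regret of the profile of $n$ samples from an unlabelled alphabet is $n^{1/3}$ up to logarithmic factors [11].

In this work we solve the corresponding problem for covariance matrices, up to constant factors. We borrow the use of local windows from the study of profiles, and an estimation argument from [12]. We also need a uniform version of the expansion of the Harish-Chandra integral in [13], [14], which we prove directly.

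Section II summarizes the results and Section III sets up the model. The two theorems are stated and proved in Section IV and applied in Section V. Section VI discusses their limits and Section VII concludes. Technical lemmas are proved in the appendices.

*Notations:* Matrices are in boldface, $(\cdot)^{\sf H}$ is the Hermitian transpose, $\|\cdot\|$ the operator norm and $\|\cdot\|_F$ the Frobenius norm. Lists are finite and unordered, and $(d,s)$ is the union of two lists, with multiplicity. The length of an interval $T$ is $|T|$, and $x_+=\max(x,0)$. The letter $K$ denotes absolute constants that may change from line to line; subscripts indicate dependence on a parameter.

## II. Main Results

We compare a receiver that knows only the dynamic range $B$ of the received covariance with one that is told its $N$ eigenvalues. The second receiver has a better likelihood, at the true spectrum, than averaging over spectra can be expected to give.

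Theorem 1 shows that the first receiver can do almost as well. There is a finite set of spectra, of log-cardinality at most $K\sqrt{N+L}\log(2B)$, whose uniform prior loses at most $K\sqrt{N+L}\log(2B)$ nats. This holds for all $N$ and $L$, against every spectrum and every prior, and for every observation. For comparison, a single source above the BBP threshold supplies evidence of order $L$ when $N$ and $L$ are comparable [2].

Theorem 2 shows that the square root is the true order and locates a phase transition. If $N/L\to c$ and $N\gg\sqrt L$, the smallest possible loss divided by $\sqrt L$ lies asymptotically between two absolute multiples of

$$
J(c,B)=\int_1^B\sqrt{\Big(1-\frac{c}{(\ell-1)^2}\Big)_+}\;\frac{d\ell}{\ell}.
$$

This integral is zero for $B\le1+\sqrt c$. For $c>0$ it grows like $(B-1-\sqrt c)^{3/2}$ just above that value. The lower bound uses white noise of known power and $O(\sqrt L)$ sources. The upper bound allows any number of sources and colored noise.

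## III. Signal Model

The receiver collects $\mathbf Y\in\mathbb C^{N\times L}$, whose columns are independent copies of $\mathbf H\mathbf s+\mathbf n$. Here $\mathbf H\in\mathbb C^{N\times M}$ is the channel, $\mathbf s\sim\mathcal{CN}(0,\mathbf I_M)$, and $\mathbf n$ is independent circular Gaussian noise. The number $M$ and the noise covariance are arbitrary. We assume only that, after scaling, the covariance $\mathbf\Sigma$ of a column has its eigenvalues $\lambda=(\lambda_1,\dots,\lambda_N)$ in $[1,B]$.

As in [1], the receiver has no preferred direction, so the eigenvectors of $\mathbf\Sigma$ are Haar distributed. For $a\in\mathbb R^n$ and Hermitian $\mathbf X$, put

$$
I_n(a,\mathbf X)=\int_{\mathcal U(n)}e^{\operatorname{tr}(\operatorname{diag}(a)\mathbf U^{\sf H}\mathbf X\mathbf U)}\,d\mathbf U .
$$

The law $P_\lambda$ of $\mathbf Y$ has density

$$
p_\lambda(\mathbf Y)=\pi^{-NL}\prod_{i}\theta_i^L\;I_N(-\theta,\mathbf Y\mathbf Y^{\sf H}),\qquad \theta_i=1/\lambda_i. \tag{1}
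$$

We use the same notation for lists $\lambda$ of any length. A state of knowledge is a prior $Q$ on $\lambda$. It gives the mixture $P_Q$, with density $p_Q$, and the detection ratio $C_Q=p_Q/p_0$. The density $p_0$ under the noise-only hypothesis is any fixed positive density, for example white noise averaged over its power.

If the receiver uses a probability density $q$ in place of $p_\lambda$, its log-detection ratio drops by $\log(p_\lambda/q)$. The best guarantees on average and pointwise are

$$
R=\inf_q\sup_{\lambda}D(p_\lambda\|q),\qquad
R^*=\inf_q\sup_{\lambda,\mathbf Y}\log\frac{p_\lambda}{q}=\log\int\sup_\lambda p_\lambda\,d\mathbf Y,
$$

where $\lambda$ ranges over $[1,B]^N$. Under every prior, the mutual information satisfies

$$
\mathcal I(\lambda;\mathbf Y)\le R\le R^*. \tag{2}
$$

In fact $R$ is the supremum of $\mathcal I(\lambda;\mathbf Y)$ over priors [6].

For finite measures $P,P'$ on matrices with $L$ columns, let $P\boxplus P'$ be obtained from $P\otimes P'$ by stacking the two matrices and multiplying on the left by an independent Haar unitary matrix. This operation is bilinear, monotone, commutative and associative, and it multiplies total masses. Moreover,

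$$
P_{(\lambda,\lambda')}=P_\lambda\boxplus P_{\lambda'}. \tag{3}
$$

## IV. Signal Detection

### A. Unknown spectrum: a universal prior

**Theorem 1.** *Let $N,L\ge1$ and $B>1$, and put $\rho=K\sqrt{N+L}\,\log(2B)$. There is a set $\mathcal N\subset[1,B]^N$ with at most $e^\rho$ elements whose uniform prior $Q_\star$ satisfies*

$$
p_\lambda(\mathbf Y)\le e^{\rho}\,p_{Q_\star}(\mathbf Y)\qquad\text{for all }\lambda\in[1,B]^N\text{ and all }\mathbf Y .
$$

*Consequently $C_Q\le e^\rho C_{Q_\star}$ everywhere, for every prior $Q$ on $[1,B]^N$.*

*Proof.* We need the following result, proved in Appendix A. It splits a nearly optimal spectrum into a dense part $d$, which is cheap to describe, and a sparse part $s$.

**Lemma 1.** *Let $\mathcal T$ be a compact interval and $\Phi\in C^2(\mathcal T)$, with $|\Phi''|\le\kappa^2$ and $\kappa>0$. Put $w=\kappa|\mathcal T|$ and*

$$
f_\theta(\mathbf X)=I_n(-\theta,\mathbf X)\,e^{-\sum_i\Phi(\theta_i)},\qquad\theta\in\mathcal T^n .
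$$

*For every power of two $h\ge2$, there are finite families $\mathcal D,\mathcal S$ of lists in $\mathcal T$ such that:*

*(a) $\log|\mathcal D|\le K(wh^{-1}\log h+n^{9/20})$.*

*(b) $\log|\mathcal S|\le K_h(w+1)$, and a list in $\mathcal S$ has at most $K_h(\kappa|T|+1)$ entries in any interval $T$.*

*(c) For every Hermitian $\mathbf X$,*

$$
\max_\theta f_\theta(\mathbf X)\le e^{K(w/h+n^{2/5})}\max_{d,s}f_{(d,s)}(\mathbf X),
$$

*where $d\in\mathcal D$ and $s\in\mathcal S$ have $n$ entries in all.*

Take $h=2$ and bound the maximum by a sum. We obtain a set $\mathcal A\subset\mathcal T^n$ such that, for all $\theta$,

$$
\log|\mathcal A|\le K(w+\sqrt n),\qquad f_\theta\le e^{K(w+\sqrt n)}\frac1{|\mathcal A|}\sum_{\theta'\in\mathcal A}f_{\theta'} . \tag{4}
$$

Cover $[1,B]$ by the $m=\lceil\log_2B\rceil$ intervals $[2^j,2^{j+1}]\cap[1,B]$. On the reciprocal of the $j$th interval, $\Phi(\theta)=-L\log\theta$ satisfies $\Phi''\le4^{j+1}L$. That reciprocal interval has length at most $2^{-j-1}$, so $w\le\sqrt L$.

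Apply (4) to the entries of $\lambda$ in each interval and combine the results by (3). Let $\mathcal N$ be the union of the resulting product sets over the at most $(N+1)^m$ vectors of counts. Then

$$
|\mathcal N|\le(N+1)^me^{Km(\sqrt L+\sqrt N)},\qquad P_\lambda\le e^{Km(\sqrt L+\sqrt N)}\sum_{\nu\in\mathcal N}P_\nu .
$$

The sum equals $|\mathcal N|P_{Q_\star}$. The densities are continuous, so the inequality holds at every $\mathbf Y$. ∎

### B. The smallest possible loss

**Theorem 2.** *Fix $B>1$. Let $L\to\infty$ with $N/L\to c\in[0,\infty)$ and $N/\sqrt L\to\infty$. Then*

$$
\frac{J(c,B)}{22}\le\liminf\frac{R}{\sqrt L}\le\limsup\frac{R^*}{\sqrt L}\le K\,J(c,B).
$$

*Moreover, for every $\varepsilon>0$ there are priors $Q$ such that $\sup_\lambda\log(p_\lambda/p_Q)\le(KJ(c,B)+\varepsilon)\sqrt L$ outside a set of observations whose $P_\lambda$-probability is exponentially small in $L$, uniformly in $\lambda$.*

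#### 1) Proof of the lower bound

Write $\Delta(a)=\prod_{i<j}(a_j-a_i)$. The next fact is a form of the log-concavity of Dirichlet heat kernels on convex sets [15].

**Lemma 2.** *For Hermitian $\mathbf X$, the function $\Delta(a)I_n(a,\mathbf X)$ is log-concave on $\{a_1<\dots<a_n\}$.*

*Proof.* By continuity, assume that $\mathbf X$ has eigenvalues $x_1<\dots<x_n$. By the Harish-Chandra formula, the function is a positive multiple of $\det(e^{a_ix_j})$. By the Karlin–McGregor formula, this determinant is $e^{\sum a_ix_i}$ times the probability that the paths $(1-t)a_i+tx_i+\beta_i(t)$ stay ordered on $[0,1]$, where the $\beta_i$ are independent standard Brownian bridges. This event is convex in $(a,\beta)$. Prékopa's theorem, applied on finite time grids and passed to the limit, shows that its probability is log-concave in $a$. ∎

Assume $B>1+\sqrt c$, since otherwise $J=0$. Give the inverse spectrum $k$ entries $\theta_1<\dots<\theta_k<1$ and set the other $N-k$ equal to $1$. Denote the density (1) by $p^\theta$, and put

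$$
V(\theta)=\sum_{i=1}^k\big[-L\log\theta_i+(N-k)\log(1-\theta_i)\big]+\sum_{i<j}\log(\theta_j-\theta_i).
$$

Then $e^{V(\theta)}p^\theta(\mathbf Y)$ is log-concave in $\theta$. To see this, apply Lemma 2 with the other $N-k$ entries distinct, divide by their Vandermonde determinant, and let them tend to $1$. Since the density at the midpoint integrates to one,

$$
\int\sqrt{p^\theta p^{\theta'}}\le\exp\Big[V\Big(\frac{\theta+\theta'}2\Big)-\frac{V(\theta)+V(\theta')}2\Big]. \tag{5}
$$

Fix a small $\eta>0$ and let $\theta_+=1/(1+\sqrt c+\eta)$. On $[1/B,\theta_+]$ the function

$$
\omega(\theta)=\sqrt{\theta^{-2}-c(1-\theta)^{-2}}
$$

is continuous and positive. Put $\sigma(\theta)=\sqrt L\int_{1/B}^\theta\omega$ and $k=\lfloor\sigma(\theta_+)/8\rfloor$, so that $k<N$ for large $L$. To each word $b\in\{0,1\}^k$ associate the vector $\theta$ defined by

$$
\sigma(\theta_i)=8(i-1)+4b_i .
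$$

On the segment between two such vectors, $|\sigma(\theta_i)-\sigma(\theta_j)|\ge4|i-j|$. The function $\omega$ is uniformly continuous and bounded away from zero. Hence, uniformly in $i$ and along the segment,

$$
\sum_{j\ne i}(\theta_i-\theta_j)^{-2}\le L\,\omega(\theta_i)^2\big(\pi^2/48+o(1)\big).
$$

Let $v$ be the difference of the two vectors and $D_H$ the Hamming distance of the words. Where the words differ, $L\omega(\theta_i)^2v_i^2=16+o(1)$. Using $(v_i-v_j)^2\le2v_i^2+2v_j^2$, we get for large $L$

$$
v^{\sf T}\nabla^2V\,v\ge\big(1-\pi^2/24-o(1)\big)\sum_iL\,\omega(\theta_i)^2v_i^2\ge8D_H .
$$

The right side of (5) is therefore at most $e^{-D_H}$.

We finish with an inequality of Haussler and Opper [16], whose proof is short. Let $b$ be uniform, let $p_b$ be the corresponding density, and put $\bar p=\mathrm E_bp_b$ and $r=\mathrm E_b\sqrt{p_b}$. Then

$$
\mathcal I(b;\mathbf Y)=\mathrm E\log\frac{r\sqrt{p_b}}{\bar p}+\mathrm E\log\frac{\sqrt{p_b}}{r}.
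$$

By Jensen's inequality, the first term is nonnegative and the second is at least $-\mathrm E_b\log\int r\sqrt{p_b}$. Thus

$$
\mathcal I(b;\mathbf Y)\ge k\log\frac2{1+e^{-1}}>0.379\,k .
$$

The substitution $\ell=1/\theta$ shows that $\int_{1/B}^{\theta_+}\omega\to J(c,B)$ as $\eta\to0$. Since $0.379/8>1/22$, the lower bound follows from (2). ∎

#### 2) Proof of the upper bound

A large group of eigenvalues blurs the eigenvalues near it and makes them cheaper to describe. The next lemma, proved in Appendix C, measures this effect.

**Lemma 3.** *Fix $B>1$, $\bar c>0$ and $0<\eta<1/4$. There is $\gamma>0$ such that the following holds for all large $L$. Let $T\subset[1,B]$ be a closed interval with left endpoint $\ell$ and $|T|\le L^{-1/4}$. Let $d$ be a list of at most $\bar cL$ points of $[1,B]$, all at distance at least $\eta$ from $\ell$. Put*

$$
\tau=\frac1L\sum_m\frac{d_m^2}{(d_m-\ell)^2},
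$$

*and suppose that $d$ is empty or $\eta\le\tau\le1-\eta$. For each $k\le\sqrt L$ there is a prior $Q$ on $T^k$ such that, for all $s\in T^k$,*

$$
P_{(d,s)}\le\exp\Big[K\Big(\sqrt{L(1-\tau)}\,\frac{|T|}{\ell}+\sqrt k\Big)\Big]\,P_d\boxplus P_Q+E_s ,
$$

*where $E_s$ is a positive measure of mass at most $e^{-\gamma L}$.*

We also need to know that blurring is weakest when the group sits at the noise floor. For a finite measure $\mu$ on $[1,B]$ and $\eta\ge0$, put

$$
\tau_\mu^\eta(\ell)=\int_{|t-\ell|>\eta}\frac{t^2}{(t-\ell)^2}\,\mu(dt),\qquad
J^\eta(\mu)=\int_1^B\sqrt{\big(1-\tau_\mu^\eta(\ell)\big)_+}\,\frac{d\ell}\ell .
$$

**Lemma 4.** *For every $\varepsilon>0$ and all sufficiently small $\eta>0$, every $\mu$ whose mass is within $\eta$ of $c$ satisfies $J^\eta(\mu)\le J(c,B)+\varepsilon$.*

This is proved in Appendix D.

Fix $\varepsilon>0$. Apply Lemma 1 on $[1/B,1]$ with $n=N$, $\Phi=-L\log\theta$ and $\kappa=B\sqrt L$, and identify lists with their reciprocals. For a large fixed $h$ and all large $L$,

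$$
|\mathcal D|\le e^{\varepsilon\sqrt L},\qquad|\mathcal S|=e^{O(\sqrt L)},\qquad\sup_\lambda p_\lambda\le e^{\varepsilon\sqrt L}\max_{d,s}p_{(d,s)}. \tag{6}
$$

Divide $[1,B]$ into $\lceil(B-1)L^{1/4}\rceil$ equal intervals $T_j$, with left endpoints $\ell_j$. By Lemma 1(b), the part $s^j$ of $s$ in $T_j$ has $k_j=O(L^{1/4})$ entries. Hence $\sum_j\sqrt{k_j}=O(L^{3/8})$, and there are $e^{o(\sqrt L)}$ possible vectors $(k_j)$. The measure $\mu=L^{-1}\sum_m\delta_{d_m}$ has mass $c+o(1)$.

Fix $d$, $(k_j)$ and a small $\eta$. For each $j$, keep the entries of $d$ at distance at least $\eta$ from $\ell_j$, and let $\bar\tau_j$ be their value of $\tau$. If $\bar\tau_j<\eta$, discard them all. Otherwise delete entries one at a time until the value is at most $1-\eta$. Each deletion changes it by $O(1/L)$. The resulting sublist $d^j$ satisfies the hypotheses of Lemma 3, with

$$
\tau_j\ge\min(1,\bar\tau_j)-2\eta .
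$$

Let $Q_j$ and $e^{A_j}$ be the prior and the factor that Lemma 3 provides.

For $\ell\in T_j$ we have $\tau_\mu^{2\eta}(\ell)\le\bar\tau_j+O(L^{-1/4})$. Therefore

$$
\frac1{\sqrt L}\sum_jA_j\le K\big(J^{2\eta}(\mu)+\sqrt{2\eta}\log B\big)+o(1).
$$

By Lemma 4 we can fix $\eta$ so that $\sum_jA_j\le A:=(KJ(c,B)+\varepsilon)\sqrt L$ for large $L$, uniformly in $d$ and $(k_j)$.

The factor $P_{d^j}$ appears unchanged on the right side of Lemma 3. The same entries of $d$ can therefore be reused for every $j$. Replacing $s^1,s^2,\dots$ in turn and using (3) gives

$$
P_{(d,s)}\le e^{A}\,P_d\boxplus P_{Q_1}\boxplus P_{Q_2}\boxplus\cdots+E_{d,s},
$$

where $E_{d,s}$ has mass at most $e^{O(\sqrt L)-\gamma L}$.

Let $Q$ choose the pair $(d,(k_j))$ uniformly and then draw each $s^j$ from $Q_j$. There are at most $e^{2\varepsilon\sqrt L}$ such pairs. Summing the errors over $d$ and $s$ and using (6), we find

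$$
\sup_\lambda p_\lambda\le e^{A+3\varepsilon\sqrt L}\,p_Q+\mathfrak e,\qquad\mathfrak e\ge0,\quad\int\mathfrak e\le e^{-\gamma L/2}.
$$

Integration gives the bound on $R^*$, since $\varepsilon$ is arbitrary. The set where $\mathfrak e$ exceeds the first term has $P_\lambda$-probability at most $2\int\mathfrak e$. Outside it, the loss is at most $A+3\varepsilon\sqrt L+\log2$. This proves the last assertion. ∎

## V. Applications and Results

Theorem 1 first gives a guarantee in terms of false alarm and miss rates.

**Corollary 1.** *The test that declares a signal when $C_{Q_\star}\ge1/\alpha$ has false alarm rate at most $\alpha$. If some test, designed with knowledge of $\lambda$, has false alarm rate $\alpha'$ and miss rate $\beta$ under $P_\lambda$, then the miss rate of the universal test is at most $\beta+e^\rho\alpha'/\alpha$.*

*Proof.* The first claim is Markov's inequality. Where the universal test misses, $p_\lambda\le e^\rho p_0/\alpha$. Integrate this over the part of that region where the other test declares a signal. ∎

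At a given miss rate, the guaranteed logarithm of the false alarm rate thus suffers by about $\rho$. When $N=O(L)$ and $B$ is fixed, this is negligible at the scales $L$ and $L^2$.

The same construction serves every estimation problem about the spectrum at once. The argument is the one used for profile maximum likelihood in [12]. Let $\hat\lambda$ maximize $p_\nu(\mathbf Y)$ over $\nu\in\mathcal N$.

**Corollary 2.** *Let $f$ map spectra to a metric space. Suppose some estimator $\hat f$ satisfies $P_\lambda(\operatorname{dist}(\hat f,f(\lambda))>\epsilon)\le\delta$ for all $\lambda\in[1,B]^N$. Then, for all such $\lambda$,*

$$
P_\lambda\big(\operatorname{dist}(f(\hat\lambda),f(\lambda))>2\epsilon\big)\le(1+e^{2\rho})\,\delta .
$$

*Proof.* On this event, $\hat f$ is more than $\epsilon$ away from $f(\lambda)$ or from $f(\hat\lambda)$. The first case has probability at most $\delta$. On $\{\hat\lambda=\nu\}$ we have $p_\lambda\le e^\rho p_\nu$, so the second has probability at most $|\mathcal N|e^\rho\delta$. ∎

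## VI. Discussion

The receiver need not know $B$. Mixing the priors of Theorem 1 for $B=2^m$, with weights $2^{-m}$, gives one prior whose loss is at most $K\sqrt{N+L}\log(2\max_i\lambda_i)$ for every $\lambda\in[1,\infty)^N$. The logarithm cannot be removed, because $J(c,B)\sim\log B$ as $B\to\infty$.

The proofs also describe a prior that is uninformative in the sense of [5], up to a constant factor in the information. It leaves almost all eigenvalues at the noise floor and spreads of the order of $\sqrt L$ sources above the BBP threshold, with density proportional to the integrand of $J$. Allowing more sources, or colored noise, increases the information by at most a constant factor.

Several questions remain open. The two constants in Theorem 2 do not match, and the upper one is large. We have not proved that $R/\sqrt L$ converges above the threshold. At and below the threshold we show only $R^*=o(\sqrt L)$. The universal detector is a sum of up to $e^\rho$ Harish-Chandra integrals, and we give no polynomial-time way to evaluate it. Finally, Lemmas 2 and 3 use the fact that the data are complex.

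## VII. Conclusion

One prior can replace all isotropic priors with a given dynamic range, at a cost of $O(\sqrt{N+L})$ nats. For arrays whose size is comparable to the sensing time, this order is optimal exactly when the range extends beyond the BBP threshold.

## Appendix A: Proof of Lemma 1

We use the following expansion, proved in Appendix B.

**Lemma 5.** *Let $k\ge2$, $\|b\|_\infty\le k^{1/20}$, and let $\mathbf A$ be Hermitian with $\|\mathbf A\|\le21k^{9/10}$. Then $\log I_k(b,\mathbf A)$ differs by at most $K$ from its Taylor polynomial of degree $40$ in $b$ at $0$.*

After an affine change of variable, and up to a positive factor depending only on $\mathbf X$, the family becomes

$$
f_a(\mathbf X)=I_n(a,\mathbf X)\,e^{-\sum_iu(a_i)},\qquad a\in[0,w]^n,\quad|u''|\le1 .
$$

Fix $\mathbf X$ and let $a$ be a maximizer. Put $\mathbf D=\operatorname{diag}(a)$ and $\mathbf M=\mathbf U^{\sf H}\mathbf X\mathbf U$. Let $\mathbb E$ denote expectation under the law proportional to $e^{\operatorname{tr}\mathbf D\mathbf M}d\mathbf U$.

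*Step 1: consequences of maximality.* If $0<a_i<w$, then

$$
\mathbb E M_{ii}=u'(a_i). \tag{7}
$$

If $\mathbf T$ is Hermitian and $\mathbf D+\mathbf T$ has its spectrum in $[0,w]$, then

$$
\mathbb Ee^{\operatorname{tr}\mathbf T\mathbf M}\le e^{\operatorname{tr}u(\mathbf D+\mathbf T)-\operatorname{tr}u(\mathbf D)}\le e^{\operatorname{tr}u'(\mathbf D)\mathbf T+\frac12\operatorname{tr}\mathbf T^2}. \tag{8}
$$

The first inequality compares $a$ with the spectrum of $\mathbf D+\mathbf T$. The second is Klein's inequality for the convex function $x^2/2-u(x)$.

Partition the indices into blocks $\mathcal B$, and let $\mathbf M_{\mathcal B}$ be the corresponding diagonal blocks of $\mathbf M$. Haar measure is invariant under block-diagonal unitary matrices, so $f_{a'}(\mathbf X)=\int\prod_{\mathcal B}f_{a'_{\mathcal B}}(\mathbf M_{\mathcal B})\,d\mathbf U$ for every $a'$. For the same reason, the spectra of the blocks have the same law under $\mathbb E$ as under the weight $\prod_{\mathcal B}f_{a_{\mathcal B}}(\mathbf M_{\mathcal B})$. Jensen's inequality gives

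$$
\log\frac{f_a(\mathbf X)}{f_{a'}(\mathbf X)}\le\sum_{\mathcal B}\mathbb E\log\frac{f_{a_{\mathcal B}}(\mathbf M_{\mathcal B})}{f_{a'_{\mathcal B}}(\mathbf M_{\mathcal B})}. \tag{9}
$$

We call each term the cost of its block. By (7), a singleton with $0<a_i<w$ costs at most $(a_i-a_i')^2/2$.

*Step 2: the partition.* Call an entry *interior* if it lies in $[n^{1/10},w-n^{1/10}]$. Consider the intervals $[j\delta,(j+1)\delta)$ with $\delta\in\{h,2h,4h,\dots\}$. Call one *dense* if it contains at least $\delta^{20}$ interior entries.

The maximal dense intervals are disjoint, and there are at most $w/h+1$ of them. The interior entries of each form one block. Since the parent interval is not dense, the size $k$ of the block satisfies

$$
\delta^{20}\le k<(2\delta)^{20}.
$$

All other entries are singletons.

Round the interior singletons down to $h^{-10}\mathbb Z$. They form the list $s$, which has fewer than $h^{20}$ entries in each $[jh,(j+1)h)$. The family $\mathcal S$ of all such lists satisfies (b). The total cost is at most $w/h+1$.

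Round the non-interior entries down to $n^{-3/10}\mathbb Z$, leaving entries equal to $w$ unchanged. The total cost is at most $n^{2/5}$. Only $Kn^{2/5}$ grid points can occur, so there are at most $(n+1)^{Kn^{2/5}}$ outcomes.

*Step 3: a dense block.* Let the block have size $k$ and lie in $[\alpha,\alpha+\delta)$. Apply (8) with $\mathbf T=\pm k^{1/10}vv^{\sf H}$, where $v$ is a unit vector supported on the block. This is allowed because the entries are interior. A $1/4$-net of the unit sphere of $\mathbb C^k$ has at most $81^k$ points, so

$$
\mathbb P\big(\|\mathbf M_{\mathcal B}-u'(\mathbf D_{\mathcal B})\|>y\big)\le2\cdot81^k\exp\big(k^{1/5}/2-k^{1/10}y/2\big).
$$

Put $\mathbf A=\mathbf M_{\mathcal B}-u'(\alpha)\mathbf I$. Since $|u'(a_i)-u'(\alpha)|\le\delta\le k^{1/20}$ on the block,

$$
\mathbb E\big[\|\mathbf A\|\,;\,\|\mathbf A\|>21k^{9/10}\big]\le Ke^{-k}. \tag{10}
$$

Write a point of $([\alpha,\alpha+\delta)\cap[0,w])^k$ as $\alpha+b$. Up to a term independent of $b$, $\log f_{\alpha+b}(\mathbf M_{\mathcal B})$ equals

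$$
G_b(\mathbf A)=\log I_k(b,\mathbf A)-\sum_i\big[u(\alpha+b_i)-u(\alpha)-u'(\alpha)b_i\big].
$$

We have $|G_b(\mathbf A)|\le k\delta\|\mathbf A\|+k\delta^2$.

The Taylor polynomial in Lemma 5 is symmetric in $b$. The symmetric polynomials of degree at most $40$ form a space whose dimension is bounded independently of $k$. So on the ball $\|\mathbf A\|\le21k^{9/10}$, every $G_b$ is within $K$, in the supremum norm, of a fixed space of functions of bounded dimension. Also, $|G_b|\le Kk^2$ on this ball.

A volume argument now gives at most $k^K$ admissible values $b'$ such that every $G_b$ is within $K$ of some $G_{b'}$ on the ball. These values depend only on the interval, $k$ and $u$. Replace the block by the corresponding $\alpha+b'$. By (10) and the bound on $|G_b|$, the cost is at most $K$.

*Step 4: counting.* Let $d$ consist of the replaced blocks and the rounded non-interior entries. Summing the costs in (9) proves (c).

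A dense interval of length $\delta$ allows at most $\delta^K$ choices of $(k,b')$. If some maximal dense interval is longer than $w$, it is the only one, and this case contributes at most $n^K$ choices. Otherwise the intervals are chosen among at most $4w/h$ candidates and have total length at most $2w$. Since $(\log\delta)/\delta\le(\log h)/h$, there are at most $2^{4w/h}\exp(Kwh^{-1}\log h)$ choices. Including the non-interior entries proves (a). ∎

## Appendix B: Proof of Lemma 5

The method is to solve a sequence of Poisson equations, as in Lüscher's trivializing maps [17].

We may integrate over $SU(k)$, with the Frobenius metric. Its Ricci curvature is $k/2$ [18, App. F]. The Bakry–Émery estimate for the Laplacian $\mathcal L$ therefore gives

$$
\sup|\nabla e^{t\mathcal L}f|\le e^{-kt/2}\sup|\nabla f|. \tag{11}
$$

Regard elements of $\mathfrak{su}(k)$ as left-invariant derivatives. They commute with $\mathcal L$. Let $[f]_m$ be the supremum of $|X_1\cdots X_jf|$ over the group and over words with $1\le j\le m$, in which one *marked* letter has $\|\cdot\|_F\le1$ and the others have $\|\cdot\|\le1$.

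Put $F(\mathbf U)=\operatorname{tr}(\operatorname{diag}(b)\mathbf U^{\sf H}\mathbf A\mathbf U)$ and $r=\|b\|_\infty\|\mathbf A\|$. The derivative $X_1\cdots X_jF$ is a signed sum of $2^j$ traces. Each contains $\operatorname{diag}(b)$, $\mathbf U^{\sf H}\mathbf A\mathbf U$ and every $X_i$ exactly once. Hence $[F]_m\le K_mr\sqrt k$.

Let $\bar f$ be the Haar mean of $f$, and let $S=\int_0^\infty e^{t\mathcal L}(f-\bar f)\,dt$, so that $-\mathcal LS=f-\bar f$. We claim that

$$
[S]_m\le K_m[f]_m/k,\qquad[\langle\nabla F,\nabla S\rangle]_m\le K_m\,r\,[S]_{m+1}. \tag{12}
$$

For the first bound, suppose the marked letter is $X_1$. Then apply (11) to $X_2\cdots X_jf$ and integrate in $t$. In general, commute the marked letter to the left. Since $\|[X,X']\|_F\le2\|X\|\|X'\|_F$, the extra terms are multiples of shorter words of the same kind.

For the second bound, take an orthonormal basis $(E_\alpha)$ of $\mathfrak{su}(k)$ and apply Leibniz's rule to $\sum_\alpha(E_\alpha F)(E_\alpha S)$. At a given point, each term is $X_{\mathcal J^c}ZS$, where $X_{\mathcal J}$ and $X_{\mathcal J^c}$ are complementary subwords and

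$$
Z=\sum_\alpha(X_{\mathcal J}E_\alpha F)E_\alpha
$$

is frozen at that point. Up to signs and adjoints, $Z$ is the projection on $\mathfrak{su}(k)$ of a sum of products of $\operatorname{diag}(b)$, $\mathbf U^{\sf H}\mathbf A\mathbf U$ and the letters of $X_{\mathcal J}$. So $\|Z\|\le K_mr$ always, and $\|Z\|_F\le K_mr$ if $X_{\mathcal J}$ contains the marked letter. In both cases the term is at most $K_mr[S]_{m+1}$.

Now set $F_1=F$, $-\mathcal LS_j=F_j-\bar F_j$ and $F_{j+1}=\langle\nabla F,\nabla S_j\rangle$. By (12), $[F_j]_m\le K_{j,m}\,r\sqrt k\,(r/k)^{j-1}$. As $r\le21k^{19/20}$,

$$
\sup|F_{41}|\le[F]_1[S_{40}]_1\le Kr^2(r/k)^{39}\le K .
$$

Let $\mathbb E_z$ denote expectation under the weight $e^{zF}$. Integration by parts gives $\mathbb E_zF_j=\bar F_j+z\,\mathbb E_zF_{j+1}$. Therefore

$$
\frac{d}{dz}\log I_k(zb,\mathbf A)=\mathbb E_zF=\sum_{j=1}^{40}z^{j-1}\bar F_j+z^{40}\,\mathbb E_zF_{41}.
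$$

Integrate over $[0,1]$. The sum yields the Taylor polynomial, and the remainder is at most $K$. ∎

## Appendix C: Proof of Lemma 3

Put $\theta_i=1/s_i$ and

$$
\Phi(\theta)=-L\log\theta+\sum_m\log|\theta-1/d_m|,\qquad\psi(t)=t+\frac tL\sum_m\frac{d_m}{t-d_m}.
$$

Then $\psi'(\ell)=1-\tau$ and $\Phi''(1/t)=Lt^2\psi'(t)$. For large $L$ and $t\in T$, it follows that $0<\Phi''(1/t)\le2L\ell^2(1-\tau)$. Thus (4) applies on the reciprocal of $T$, with

$$
w\le\sqrt{2L(1-\tau)}\,|T|/\ell .
$$

If $d$ is empty, this proves the lemma.

Otherwise, choose $\zeta\in(0,\eta/4)$, depending only on $B,\bar c,\eta$, such that $\psi'\ge\eta/2$ on $[\ell-2\zeta,\ell+2\zeta]$. Put

$$
z_0=\psi(\ell),\quad g=\eta\zeta/2,\quad Z=[z_0-g/2,z_0+g/2],\quad T'=\{\theta:|\theta-1/\ell|\le2L^{-1/4}\}.
$$

Let $n$ be the length of $(d,s)$, let $\mathbf\Theta=\mathbf\Sigma^{-1}$, and let $\mathcal V$ be the spectral subspace of $\mathbf S=\mathbf Y\mathbf Y^{\sf H}/L$ for the interval $Z$. Define the event

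$$
\mathcal G=\{\dim\mathcal V=k,\text{ and the compression of }\mathbf\Theta\text{ to }\mathcal V^\perp\text{ has no eigenvalue in }T'\}.
$$

We prove two claims.

(i) The law of $\mathbf Y$ restricted to $\mathcal G$ has density $\chi(\mathbf Y)\,I_k(-\theta,\mathbf X)\,e^{-\sum_i\Phi(\theta_i)}$. Here $\mathbf X$ is the restriction of $\mathbf Y\mathbf Y^{\sf H}$ to $\mathcal V$, and $\chi\ge0$ does not depend on $s$.

(ii) The event $\mathcal G$ fails with probability at most $e^{-\gamma L}$.

The lemma follows by applying (4) to the density in (i), bounding each restricted law on the right by the full law, and taking $E_s$ to be the restriction to $\mathcal G^c$.

*Proof of (i).* Fix $\mathbf Y$ with $\dim\mathcal V=k$. Write $\mathbf\Theta$ in an eigenbasis of $\mathbf Y\mathbf Y^{\sf H}$, with eigenvalues $x_j$, in which $\mathcal V$ comes last. The density in question is

$$
\pi^{-nL}(\det\mathbf\Theta)^L\int1_{\mathcal G}\,e^{-\sum_jx_j\Theta_{jj}}\,d\mathbf U, \tag{13}
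$$

where the integral is over the eigenvectors of $\mathbf\Theta$.

Suppose first that $\mathbf\Theta$ has distinct eigenvalues. Under Haar measure, the spectra of its leading corners form a uniformly distributed interlacing array [19]. The polytope of such arrays has volume equal to the Vandermonde determinant of the top row, times a constant depending only on $n$. The entry $\Theta_{jj}$ is the sum of row $j$ minus the sum of row $j-1$.

By interlacing, the number of entries above $T'$ is nondecreasing from one row to the next, and so is the number below. On $\mathcal G$, rows $n-k$ and $n$ both have exactly $n-k$ entries outside $T'$. So these two numbers are constant between those rows, and row $n-k+j$ has exactly $j$ entries in $T'$.

The entries in $T'$ form an interlacing array with top row $\theta$. All constraints between them and the other entries hold automatically. The region $\mathcal G$ is thus the product of this smaller polytope and a region independent of $\theta$, and the integrand in (13) factors accordingly.

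The smaller polytope contributes a constant times $|\Delta(\theta)|\,I_k(-\theta,\mathbf X)$. The volume of the full polytope depends on $\theta$ through $|\Delta(\theta)|\prod_{i,m}|\theta_i-1/d_m|$. Dividing gives (i).

Repeated eigenvalues follow by continuity. Indeed, the corner of size $n-k$ has an endpoint of $T'$ as an eigenvalue only on the zero set of a nonzero real-analytic function of $\mathbf U$, which is a null set.

*Proof of (ii).* By invariance, take $\mathbf\Sigma=\operatorname{diag}(d,s)$ and split vectors and matrices accordingly. Write $\mathbf Y_s=\operatorname{diag}(s)^{1/2}\mathbf G$, where $\mathbf G$ is standard Gaussian, and put $\mathbf W=\mathbf Y_d^{\sf H}\mathbf Y_d/L$.

Let $F_d$ be the Marchenko–Pastur law on $[0,\infty)$ whose Stieltjes transform $\mathsf m(z)=\int(x-z)^{-1}dF_d$ solves

$$
z=-\frac1{\mathsf m}+\frac1L\sum_m\frac{d_m}{1+d_m\mathsf m}.
$$

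We use two published facts.

- If $t>0$ is not an entry of $d$ and $\psi'(t)>0$, then $\psi(t)$ lies outside the support of $F_d$ and $\mathsf m(\psi(t))=-1/t$ [20]. In particular $\psi(t)>0$.
- Suppose that the measures $L^{-1}\sum_m\delta_{d_m}$ on $[1,B]$ converge to a nonzero limit. Then $F_d$ and the spectral distribution of $\mathbf W$ have the same limit. Moreover, let a fixed compact interval of $(0,\infty)$ have a fixed open neighborhood that avoids the support of $F_d$ for all large $L$. With probability tending to one, it contains no eigenvalue of $\mathbf W$ [21].

If (ii) failed, there would be a sequence of admissible data along which $L^{-1}\log\mathbb P(\mathcal G^c)\to0$. Pass to a subsequence on which $\ell$ and $L^{-1}\sum_m\delta_{d_m}$ converge. The limit measure is nonzero because $\tau\ge\eta$.

The singular values of $\mathbf Y_d/\sqrt L$ and $\mathbf Y/\sqrt L$ are $\sqrt{B/L}$-Lipschitz functions of standard Gaussian matrices. The two facts and Gaussian concentration give the following, outside an exponentially small event:

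- $\|\mathbf S\|$ is bounded;
- $\mathbf W$ has no eigenvalue in $[z_0-g,z_0+g]\subset\psi([\ell-\zeta,\ell+\zeta])\subset(0,\infty)$;
- at the endpoints $z_\pm=\psi(\ell_\pm)$ of $Z$, the trace $L^{-1}\operatorname{tr}(z_\pm-\mathbf W)^{-1}$ is within any prescribed constant of $1/\ell_\pm$.

Since $\psi'\le1$, we have $\ell_-\le\ell-g/2$ and $\ell_+\ge\ell+g/2$.

Put $\mathbf F(z)=L^{-1}\mathbf G(z-\mathbf W)^{-1}\mathbf G^{\sf H}$. Condition on $\mathbf W$ and apply Bernstein's inequality on a net of size $81^k=e^{o(L)}$. Outside another exponentially small event, $\mathbf F(z_\pm)$ is as close as we wish to $\mathbf I/\ell_\pm$, so that

$$
\mathbf F(z_-)\succ\operatorname{diag}(\theta)\succ\mathbf F(z_+).
$$

Let $n_+$ count positive eigenvalues. The inertia formula for Schur complements gives

$$
n_+(\mathbf Y^{\sf H}\mathbf Y/L-z)=n_+(\mathbf W-z)+n_+(\mathbf F(z)-\operatorname{diag}(\theta)).
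$$

Evaluating at $z_-$ and $z_+$ shows that $\dim\mathcal V=k$.

For $v\in\mathcal V$ we have $\|(\mathbf S-z_0)v\|\le g\|v\|/2$. The block $\mathbf S_{dd}$ has the same nonzero eigenvalues as $\mathbf W$. Taking $d$-components gives $g\|v_d\|\le g\|v\|/2+\|\mathbf S\|\|v_s\|$, and hence

$$
\|v\|\le2(1+\|\mathbf S\|/g)\,\|v_s\|. \tag{14}
$$

In particular, $v\mapsto v_s$ is a bijection from $\mathcal V$ to $\mathbb C^k$.

Suppose a unit vector $\xi\perp\mathcal V$ is an eigenvector of the compression, with eigenvalue $t\in T'$. Then $v=(\mathbf\Theta-t)\xi$ belongs to $\mathcal V$, and $\|v_s\|=O(L^{-1/4})$. By (14), $\|v\|=O(L^{-1/4})$. The numbers $1/d_m$ stay a fixed distance from $t$, so $\|\xi_d\|=O(L^{-1/4})$.

Choose $v'\in\mathcal V$ with $v'_s=\xi_s$. Its norm is bounded by (14), and

$$
0=\langle\xi,v'\rangle=\|\xi_s\|^2+O(L^{-1/4})=1+O(L^{-1/4}).
$$

This is impossible for large $L$. So $\mathcal G$ fails with exponentially small probability along the subsequence, contrary to its choice. ∎

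## Appendix D: Proof of Lemma 4

For $c=0$ the claim is immediate, since $J(0,B)=\log B$. Let $c>0$. We first show that

$$
J^0(\mu)\le J(c,B)\qquad\text{for every }\mu\text{ of mass }c. \tag{15}
$$

Suppose $\mu$ has finitely many atoms. Measure sets by $d\ell/\ell$, and let $\Omega$ be the set of non-atoms $\ell\in[1,B]$ with $\tau^0_\mu(\ell)<1$. We claim that $\Omega$ has measure at most $(\log B-\log(1+\sqrt c))_+$. The argument is a multiplicative form of Boole's identity.

If $\Omega$ is nonempty, pick $\ell_0\in\Omega$. Let $\mu_1,\mu_2$ be the parts of $\mu$ below and above $\ell_0$, with masses $c_1,c_2$. A part of mass zero is ignored. Put

$$
H_j(\ell)=\int\frac t{\ell-t}\,\mu_j(dt).
$$

By Cauchy–Schwarz, $|H_j|<\sqrt{c_j}$ on $\Omega$.

The function $H_j$ decreases between its poles $t_i$. For $y\ne0$, the equation $H_j=y$ has one root $r_i$ next to each pole, on the right if $y>0$ and on the left if $y<0$. Evaluating $H_j(\ell)-y=-y\prod_i(\ell-r_i)/(\ell-t_i)$ at $\ell=0$ gives

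$$
\prod_ir_i/t_i=1+c_j/y .
$$

The set $\{H_1\ge\sqrt{c_1}\}=\bigcup_i(t_i,r_i]$ lies in $[1,\ell_0)$, because $H_1(\ell_0)<\sqrt{c_1}$. Its measure is $\log(1+\sqrt{c_1})$. Likewise, $\{H_2\le-\sqrt{c_2}\}$ lies in $(\ell_0,B]$. This forces $c_2<1$, and the set has measure $-\log(1-\sqrt{c_2})\ge\log(1+\sqrt{c_2})$. The two sets are disjoint and avoid $\Omega$. Since $(1+\sqrt{c_1})(1+\sqrt{c_2})\ge1+\sqrt c$, the claim follows.

The claim is an equality for a point mass at $1$. Apply it to $\mu/(1-v^2)$ and integrate over $v$, using

$$
\sqrt{(1-\tau)_+}=\int_0^11\{\tau<1-v^2\}\,dv .
$$

This gives $J^0(\mu)\le J^0(c\delta_1)=J(c,B)$.

For general $\mu$, let $\mu_n$ be $c$ times the empirical measure of $n$ independent samples from $\mu/c$. By the law of large numbers and Fubini's theorem, almost surely $\tau^0_{\mu_n}\to\tau^0_\mu$ almost everywhere, with infinite limits allowed. Dominated convergence proves (15).

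Finally, suppose the lemma fails along $\eta_n\to0$ and measures $\mu_n$. Pass to a weak limit $\mu$, which has mass $c$. For fixed $\ell$ and $\eta>0$, the integrand defining $\tau^\eta_\mu(\ell)$ is lower semicontinuous. Hence $\liminf\tau_{\mu_n}^{\eta_n}(\ell)\ge\tau_\mu^\eta(\ell)$, and the right side increases to $\tau^0_\mu(\ell)$ as $\eta\to0$. By the reverse Fatou lemma and (15), $\limsup J^{\eta_n}(\mu_n)\le J^0(\mu)\le J(c,B)$, a contradiction. ∎

## References

[1] R. Couillet and M. Debbah, "A Bayesian framework for collaborative multi-source signal detection," arXiv:0811.0764, 2008.

[2] P. Bianchi, M. Debbah, M. Maïda and J. Najim, "Performance of statistical tests for single-source detection using random matrix theory," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[3] J. Baik, G. Ben Arous and S. Péché, "Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices," *Ann. Probab.*, vol. 33, 2005.

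[4] A. Onatski, M. J. Moreira and M. Hallin, "Signal detection in high dimension: the multispiked case," *Ann. Statist.*, vol. 42, 2014.

[5] J. M. Bernardo, "Reference posterior distributions for Bayesian inference," *J. Roy. Statist. Soc. B*, vol. 41, 1979.

[6] D. Haussler, "A general minimax result for relative entropy," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[7] Y. M. Shtarkov, "Universal sequential coding of single messages," *Probl. Inf. Transm.*, vol. 23, 1987.

[8] B. S. Clarke and A. R. Barron, "Jeffreys' prior is asymptotically least favorable under entropy risk," *J. Statist. Plann. Inference*, vol. 41, 1994.

[9] M. C. Abbott and B. B. Machta, "Far from asymptopia," arXiv:2205.03343, 2022.

[10] J. Mourtada, "Universal coding, intrinsic volumes, and metric complexity," arXiv:2303.07279, 2023.

[11] J. Acharya, H. Das, A. Jafarpour, A. Orlitsky and A. T. Suresh, "Tight bounds for universal compression of large alphabets," *Proc. IEEE ISIT*, 2013.

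[12] J. Acharya, H. Das, A. Orlitsky and A. T. Suresh, "A unified maximum likelihood approach for estimating symmetric properties of discrete distributions," *Proc. ICML*, 2017.

[13] B. Collins, A. Guionnet and E. Maurel-Segala, "Asymptotics of unitary and orthogonal matrix integrals," *Adv. Math.*, vol. 222, 2009.

[14] A. Guionnet and J. Novak, "Asymptotics of unitary multimatrix models: the Schwinger–Dyson lattice and topological recursion," *J. Funct. Anal.*, vol. 268, 2015.

[15] H. J. Brascamp and E. H. Lieb, "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation," *J. Funct. Anal.*, vol. 22, 1976.

[16] D. Haussler and M. Opper, "Mutual information, metric entropy and cumulative relative entropy risk," *Ann. Statist.*, vol. 25, 1997.

[17] M. Lüscher, "Trivializing maps, the Wilson flow and the HMC algorithm," *Comm. Math. Phys.*, vol. 293, 2010.

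[18] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*. Cambridge University Press, 2010.

[19] Y. Baryshnikov, "GUEs and queues," *Probab. Theory Related Fields*, vol. 119, 2001.

[20] J. W. Silverstein and S.-I. Choi, "Analysis of the limiting spectral distribution of large dimensional random matrices," *J. Multivariate Anal.*, vol. 54, 1995.

[21] Z. D. Bai and J. W. Silverstein, "No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices," *Ann. Probab.*, vol. 26, 1998.
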